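\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\Hom}{\#\mathrm{Hom}}
\newcommand{\BIS}{\#\mathrm{BIS}}
\newcommand{\SAT}{\#\mathrm{SAT}}

\begin{document}

\title[Inapproximability of the Widom-Rowlinson model]{Inapproximability of the Widom-Rowlinson model\\with more than two types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 68Q17, 82B20; secondary 05C31, 05C60, 68W25}

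\keywords{Widom-Rowlinson model; site random-cluster model; partition function; approximate counting; graph homomorphism; maximum cut; Benjamini-Schramm convergence}

\begin{abstract}
Given a finite graph, a real number $q>2$, and an activity $\lambda>0$, we consider the partition function of the Widom-Rowlinson model with $q$ types, defined for nonintegral $q$ by its cluster representation. We prove that it is NP-hard to approximate, even within an exponential factor, on graphs of maximum degree $\Delta \geq C(\lambda^{-1}+\log(2+\lambda))$, where $C$ depends only on $q$. In particular, approximately counting Widom-Rowlinson configurations with three types is $\SAT$-equivalent. This settles the case left open by Dyer, Goldberg, Greenhill, and Jerrum (2004). As applications, we classify the complexity of approximately counting homomorphisms to every reflexive tree, we show that for integer $q \geq 3$ hardness sets in at activities of order $1/\Delta$, and we prove that the free energy is not continuous under Benjamini-Schramm convergence.
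\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Widom-Rowlinson model was introduced in \cite{WR} as a model of a fluid in the continuum, and its lattice version goes back to Lebowitz and Gallavotti \cite{LG}. Each vertex of a graph is either vacant or occupied by a particle of one of $q$ types, and particles of different types cannot be neighbors. Equivalently, a configuration is a homomorphism to the star with $q$ leaves and a loop at every vertex. For $q \geq 2$, counting configurations exactly is $\#$P-complete \cite{DG}, so the natural computational question is whether they can be counted approximately.

In \cite{DGGJ}, Dyer, Goldberg, Greenhill, and Jerrum sorted approximate counting problems into three classes: those with a fully polynomial randomized approximation scheme, those equivalent to counting independent sets in bipartite graphs ($\BIS$), and those equivalent to counting satisfying assignments ($\SAT$). The Widom-Rowlinson model was one of their main examples. It is trivial for $q=1$, and they proved that it is $\BIS$-equivalent for $q=2$ and $\SAT$-equivalent for $q \geq 4$. They also singled out two problems that they proved to be $\BIS$-hard but could not place in any of the three classes: proper colorings of bipartite graphs, and Widom-Rowlinson configurations with $q=3$. Hardness of the former was obtained very recently in \cite{Bip}. To our knowledge, the latter has remained open.

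Since then, the approximate counting of homomorphisms has been studied intensively. Kelk \cite{Kelk} examined the targets with at most four vertices, Goldberg and Jerrum \cite{GJ} studied trees without loops, and Galanis, Goldberg, and Jerrum \cite{GGJ} proved $\BIS$-hardness for every connected nontrivial target. The closest result to ours is due to Focke, Goldberg, and \v{Z}ivn\'y \cite{FGZ}. They proved that the case $q=3$ becomes $\SAT$-equivalent if the input is allowed to prescribe the types of some vertices, by a reduction from multiterminal cuts. That reduction needs particles of three different prescribed types, and the original problem offers no way of prescribing them. On the algorithmic side, Liu and Yin \cite{LY} recently gave an approximation scheme for $\BIS$ running in time $\exp(\widetilde{O}(n^{1/3}))$. It applies to the case $q=2$, which makes it all the more relevant to know on which side $q=3$ falls.

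The difficulty is that two effects compete in this model. Neighboring particles must agree, which is a ferromagnetic effect. On the other hand, a vacancy leaves its neighbors free to choose their types, which is an antiferromagnetic effect; for large $q$ it produces the crystal phase found by Runnels and Lebowitz \cite{RL} (see also \cite{GZ}). The value $q=3$ is borderline for this competition on the complete bipartite graph $K_{m,m}$. There are $(q+1)^m$ configurations that leave a given side vacant and $4^m$ configurations that use only a given type, and these numbers coincide exactly when $q=3$.

In this work, we settle the case $q=3$ as part of a result for every real $q>2$ and every activity. The proof is elementary and rests on two observations. The first is that a path with two inner vertices of small activity couples the occupation variables of its endpoints antiferromagnetically as soon as $q>2$, even when occupied endpoints are required to have the same type. The second is that this requirement does not need to be enforced: it changes the partition function by at most a factor $q$ per endpoint, however many paths are attached. The other tools are classical. Stretching and thickening edges goes back to \cite{JVW}, and amplifying an antiferromagnetic coupling in order to encode maximum cuts goes back to \cite{JS}; see \cite{BDGJM} for a general hardness criterion of this kind, and \cite{GuoZhang} for a recent use of bundles of paths of length three. Cliques and pendant vertices are standard devices for changing activities (e.g., see \cite{BHW,DGGJ}).

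First, in Section \ref{sec2}, we give the basic definitions and the hardness result that we start from. In Section \ref{sec3}, we show how to simulate any activity, up to a bounded factor, with a fixed one. In Section \ref{sec4}, we study the antiferromagnetic path and, in Proposition \ref{prop:bundle}, we relate the partition function to maximum cuts. In Section \ref{sec5}, we prove our main result, Theorem \ref{thm:main}: for $q>2$, approximating the partition function within an exponential factor is NP-hard on graphs of maximum degree $\Delta \geq C(\lambda^{-1}+\log(2+\lambda))$. Finally, in Section \ref{sec6}, we deduce the answer to the question from \cite{DGGJ} (Corollary \ref{cor:three}), a trichotomy for reflexive trees (Corollary \ref{cor:trees}), the order of the computational threshold at small activities (Corollary \ref{cor:threshold}), and the failure of locality of the free energy (Corollary \ref{cor:local}).

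\section{Preliminaries}
\label{sec2}

\subsection{The Widom-Rowlinson model}

Let $G=(V,E)$ be a finite simple graph. Given $S \subseteq V$, we denote by $k(S)$ the number of connected components of the subgraph induced by $S$, with $k(\emptyset)=0$. Given a real number $q>0$ and a vector of positive {\bf activities} $\bl=(\lambda_v)_{v \in V}$, we define the {\bf partition function}
$$
Z_q(G,\bl) := \sum_{S \subseteq V} q^{k(S)} \prod_{v \in S} \lambda_v.
$$
We write $Z_q(G,\lambda)$ if all the activities are equal to $\lambda$. This is the partition function of the \emph{site random-cluster model} (see \cite{GHM}), and it is also known as the \emph{subgraph component polynomial} \cite{TAM}.

Suppose that $q$ is a positive integer. A {\bf configuration with $q$ types} is a map $\omega: V \to \{0,1,\dots,q\}$ such that, for every edge $uv$, either $\omega(u)=\omega(v)$ or one of these two values is $0$. A vertex $v$ is {\bf vacant} if $\omega(v)=0$ and {\bf occupied} otherwise. A configuration is determined by its set $S$ of occupied vertices together with one type for each component of $S$. Therefore, $Z_q(G,1)$ is the number of configurations.

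A graph is {\bf reflexive} if it has a loop at every vertex. When we speak of degrees, triangles, cycles, or trees in a reflexive graph, we ignore the loops. We denote by $\hom(G,H)$ the number of homomorphisms from $G$ to $H$, and by $W_q$ the reflexive star with $q$ leaves. Notice that
$$
Z_q(G,1)=\hom(G,W_q).
$$

\subsection{Approximate counting}

Given a fixed graph $H$, we denote by $\Hom(H)$ the problem of computing $\hom(G,H)$ for an input graph $G$. An {\bf FPRAS} for a counting problem is a randomized algorithm that, with probability at least $3/4$, finds the answer within a factor $e^{\pm\epsilon}$, in time polynomial in the size of the input and in $1/\epsilon$. An {\bf AP-reduction} from one problem to another is an FPRAS for the first that uses a randomized approximation scheme for the second as an oracle, with an inverse polynomial accuracy parameter. Two problems are {\bf equivalent} if there are AP-reductions in both directions; see \cite{DGGJ} for the details.

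We will use two standard facts from \cite{DGGJ}. Every problem in $\#$P is AP-reducible to $\SAT$, and $\SAT$ has an FPRAS relative to an NP oracle, by \cite{VV}. Hence, \emph{a problem in $\#$P is $\SAT$-equivalent if approximating it within a constant factor is NP-hard.}

\subsection{Maximum cuts}

A {\bf cubic graph} is a $3$-regular graph without loops, in which we allow parallel edges. Given a cubic graph $F$ and $\sigma \in \{0,1\}^{V(F)}$, we denote by $|\sigma|$ the number of ones in $\sigma$ and by $\cut(\sigma)$ the number of edges $uv$ with $\sigma_u \neq \sigma_v$. We set $\mc(F):=\max_\sigma \cut(\sigma)$. Our reduction starts from the following result.

\begin{theorem}[\cite{AK,BK}]
\label{thm:maxcut}
There exists $\delta>0$ such that it is NP-hard to approximate $\mc(F)$ within an additive error $\delta n$, given a cubic graph $F$ with $n$ vertices.
\end{theorem}

\section{Effective activities}
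\label{sec3}

\subsection{Cliques and leaves}

We use two local operations. The first one raises the activity of a vertex, and the second one lowers it if $q>1$.

\begin{lemma}
\label{lem:clique}
Let $v$ be a vertex of $G$ with $\lambda_v=(1+x)^s-1$, where $x>0$ and $s$ is a positive integer. Replace $v$ by a clique of $s$ vertices of activity $x$, each of them adjacent to all the neighbors of $v$. Then, the partition function does not change.
\end{lemma}

\begin{proof}
Consider a set of vertices of the new graph that meets the clique. Replacing its intersection with the clique by $v$ preserves the number of components. In addition, the sum of $x^{|T|}$ over the nonempty subsets $T$ of the clique is $(1+x)^s-1$.
\end{proof}

\begin{lemma}
\label{lem:leaf}
Let $u$ be a vertex of $G$ of degree one and activity $x$, and let $v$ be its neighbor. Then,
$$
Z_q(G,\bl)=(1+qx)\,Z_q(G-u,\bl'),
$$
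where $\lambda'_v=\lambda_v\frac{1+x}{1+qx}$ and the other activities are unchanged.
\end{lemma}

\begin{proof}
Fix $S \subseteq V \setminus \{u\}$. Adding $u$ to $S$ creates a new component if $v \notin S$, and it preserves the number of components if $v \in S$. Thus, summing over the two states of $u$ multiplies the weight of $S$ by $1+qx$ in the first case and by $1+x$ in the second.
\end{proof}

\subsection{Approximating a prescribed activity}

Combining both operations, we can reach any activity up to a factor $q$. This crude precision is all that we will need.

\begin{lemma}
\label{lem:tune}
Let $q>2$, $b \geq 1$, and $\rho=\frac{1+b}{1+qb}$. Then, for every $\tau>0$, there exist integers $j \geq 1$ and $\ell \geq 0$ such that
$$
\frac{\tau}{q} < \left((1+b)^j-1\right)\rho^\ell \leq \tau,
$$
with $j \leq 1+\log_2(1+\tau)$ and $\ell \leq 1+3\log\left((1+b)(1+\tau^{-1})\right)$.
\end{lemma}

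\begin{proof}
Notice that $\frac{1}{q}<\rho \leq \frac{2}{1+q}<\frac{2}{3}$. Let $j$ be the least positive integer such that $(1+b)^j \geq 1+\tau$. Then $2^{j-1} \leq (1+b)^{j-1}<1+\tau$, which gives the bound on $j$, and the number $y:=(1+b)^j-1$ satisfies
$$
\tau \leq y<(1+b)(1+\tau).
$$

Let $\ell$ be the least nonnegative integer such that $y\rho^\ell \leq \tau$. If $\ell=0$, then $y=\tau$ and we are done. Otherwise, $y\rho^{\ell-1}>\tau$. Therefore, $y\rho^\ell>\tau/q$ and
$$
(3/2)^{\ell-1} \leq \rho^{-(\ell-1)}<\frac{y}{\tau}<(1+b)(1+\tau^{-1}).
$$
Since $\log(3/2)>1/3$, we conclude.
\end{proof}

\section{Antiferromagnetic paths}
\label{sec4}

\subsection{A path with two inner vertices}

Consider a path $u,x,y,v$ whose inner vertices $x$ and $y$ have activity $a>0$. Fix the states $\sigma_u,\sigma_v \in \{0,1\}$ of the endpoints, where $1$ means occupied. We give each set $T \subseteq \{x,y\}$ the weight $a^{|T|}$, multiplied by $q$ for each component of $T$ that is not adjacent to an occupied endpoint. The {\bf wired weight} $w_{\sigma_u\sigma_v}$ is the sum of these four weights. Explicitly,
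$$
w_{00}=1+2qa+qa^2, \qquad w_{01}=w_{10}=1+(q+1)a+a^2, \qquad w_{11}=1+2a+a^2.
$$
For integer $q$, these are the partition functions of the inner vertices when all the occupied endpoints have the same given type. We have the following key lemma.

\begin{lemma}
\label{lem:sign}
For every $q>0$ and $a>0$,
$$
w_{01}^2-w_{00}w_{11}=(q-1)\,a^2\left(q-1-(1+a)^2\right).
$$
In particular, if $q>2$ and $a<\sqrt{q-1}-1$, then $w_{01}^2>w_{00}w_{11}$.
\end{lemma}

\begin{proof}
Write $p=(1+a)^2$ and $r=q-1$. Then,
$$
w_{11}=p, \qquad w_{01}=p+ra, \qquad w_{00}=p+2ra+ra^2,
$$
so $w_{01}^2-w_{00}w_{11}=r^2a^2-pra^2=ra^2(r-p)$.
\end{proof}

\begin{example}
{\normalfont
Suppose that $q=3$ and that all the activities are $1$. By Lemma \ref{lem:leaf}, attaching two leaves to each inner vertex gives $a=1/4$. Then,
$$
(w_{00},w_{01},w_{11})=\frac{1}{16}(43,33,25),
$$
and $33^2=1089>1075=43 \cdot 25$.
}
\end{example}

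We define the {\bf coupling} $J$ and the {\bf field} $h$ of the path as
$$
J(a):=\frac{1}{2}\log\frac{w_{01}^2}{w_{00}w_{11}} \quad \text{ and } \quad h(a):=\frac{1}{2}\log\frac{w_{00}}{w_{11}},
$$
respectively. Checking the three cases, we see that
\begin{equation}
\label{eq:ising}
\log w_{\sigma_u\sigma_v}=\log w_{00}-h(a)(\sigma_u+\sigma_v)+J(a)\,1_{\{\sigma_u \neq \sigma_v\}}.
\end{equation}
If $q>2$ and $a<\sqrt{q-1}-1$, then $h(a)>0$ and, by Lemma \ref{lem:sign}, $J(a)>0$.

\subsection{Bundles of paths}

Given a cubic graph $F$ and a positive integer $N$, let $F^{(N)}$ be the simple graph obtained by replacing each edge of $F$ by $N$ internally disjoint paths of length three. We call the vertices of $F$ the {\bf branch vertices} of $F^{(N)}$, and the remaining ones, its {\bf inner vertices}. If $F$ has $n$ vertices, then there are $3Nn$ inner vertices. We denote by $Z_q(F^{(N)};t,a)$ the partition function with activity $t$ at the branch vertices and $a$ at the inner ones. The important feature of the next estimate is that its error term does not depend on $N$.

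\begin{proposition}
\label{prop:bundle}
Let $q>2$ and $0<a<\sqrt{q-1}-1$, and suppose that
$$
q^{-1}e^{3Nh(a)} \leq t \leq e^{3Nh(a)}.
$$
Then, for every cubic graph $F$ with $n$ vertices,
$$
\left|\log Z_q(F^{(N)};t,a)-\frac{3Nn}{2}\log w_{00}-NJ(a)\,\mc(F)\right| \leq n\log(2q).
$$
\end{proposition}

\begin{proof}
Given a set $S$ of vertices of $F^{(N)}$, let $k_0(S)$ be the number of components of $S$ that contain no branch vertex. At most $n$ components contain a branch vertex, so $k_0(S) \leq k(S) \leq k_0(S)+n$. Therefore, if $Y$ denotes the sum obtained by replacing $k(S)$ with $k_0(S)$ in the partition function, then
\begin{equation}
\label{eq:wire}
Y \leq Z_q(F^{(N)};t,a) \leq q^nY.
\end{equation}

Now, fix the indicator vector $\sigma \in \{0,1\}^{V(F)}$ of the branch vertices that belong to $S$. A component without branch vertices lies in the interior of a single path. Thus, the sum over the inner vertices factorizes over the paths, and a path between $u$ and $v$ contributes exactly $w_{\sigma_u\sigma_v}$. Since $F$ is cubic, it follows from \eqref{eq:ising} that
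\begin{align*}
Y &= \sum_\sigma t^{|\sigma|}\prod_{uv \in E(F)} w_{\sigma_u\sigma_v}^N \\
  &= w_{00}^{3Nn/2}\sum_\sigma\left(te^{-3Nh(a)}\right)^{|\sigma|}e^{NJ(a)\cut(\sigma)}.
\end{align*}

We have that $J(a)>0$ and $q^{-1} \leq te^{-3Nh(a)} \leq 1$. Hence, each of the $2^n$ terms in the last sum is at most $e^{NJ(a)\mc(F)}$, and the term of a maximum cut is at least $q^{-n}e^{NJ(a)\mc(F)}$. Combining this with \eqref{eq:wire}, we obtain that
$$
q^{-n} \leq \frac{Z_q(F^{(N)};t,a)}{w_{00}^{3Nn/2}\,e^{NJ(a)\mc(F)}} \leq (2q)^n,
$$
and we conclude.
\end{proof}

\section{Inapproximability of the partition function}
\label{sec5}

\subsection{Reduction to a single activity}

We now simulate the two activities of Proposition \ref{prop:bundle} with an arbitrary fixed activity $\lambda$, keeping track of the degrees.

\begin{proposition}
\label{prop:reduction}
Given $q>2$ and $\epsilon>0$, there exists $C>0$ with the following property. For every $\lambda>0$, there exist $\kappa \in \N$, $A \in \R$, $B>0$, and a polynomial-time map $F \mapsto G_F$ such that, for every cubic graph $F$ with $n$ vertices,
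\begin{enumerate}
\item[(i)] $G_F$ is a simple graph with $\kappa n$ vertices;
\item[(ii)] the maximum degree of $G_F$ is at most $C\left(\lambda^{-1}+\log(2+\lambda)\right)$; and,
\item[(iii)] $\left|\log Z_q(G_F,\lambda)-An-B\,\mc(F)\right| \leq \epsilon Bn$.
\end{enumerate}
\end{proposition}

\begin{proof}
First, we fix the constants that do not depend on $\lambda$. Let $a_0=\frac{1}{2}(\sqrt{q-1}-1)$. On the compact interval $[a_0/q,a_0]$, the functions $J$ and $h$ are continuous and positive. Let $J_*$ be the minimum of $J$ and $h^*$ the maximum of $h$ on this interval, and pick a positive integer $N$ such that
\begin{equation}
\label{eq:N}
\log(2q) \leq \epsilon NJ_*.
\end{equation}

Next, given $\lambda>0$, set
$$
m=\lceil \lambda^{-1}\rceil, \qquad b=(1+\lambda)^m-1, \qquad \rho=\frac{1+b}{1+qb}.
$$
If $\lambda \geq 1$, then $m=1$ and $b=\lambda$. If $\lambda<1$, then $1 \leq m\lambda<2$, so $1 \leq b<e^2-1$. In both cases, $b \geq 1$ and
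\begin{equation}
\label{eq:m}
m\log(2+b) \leq 5\left(\lambda^{-1}+\log(2+\lambda)\right).
\end{equation}

By Lemma \ref{lem:tune} with $\tau=a_0$, there exist $j_1$ and $\ell_1$ such that
$$
a:=\left((1+b)^{j_1}-1\right)\rho^{\ell_1} \in [a_0/q,a_0].
$$
By the same lemma with $\tau=e^{3Nh(a)}$, there exist $j_2$ and $\ell_2$ such that
$$
t:=\left((1+b)^{j_2}-1\right)\rho^{\ell_2} \in \left[q^{-1}e^{3Nh(a)},e^{3Nh(a)}\right].
$$
The second value of $\tau$ lies in $[1,e^{3Nh^*}]$. Therefore, the bounds in Lemma \ref{lem:tune} give a constant $C_1$, depending only on $q$ and $\epsilon$, such that
\begin{equation}
\label{eq:jl}
j:=\max\{j_1,j_2\} \leq C_1 \quad \text{ and } \quad \ell:=\max\{\ell_1,\ell_2\} \leq C_1\log(2+b).
\end{equation}

We build $G_F$ from $F^{(N)}$ in two steps. In the first step, we attach $\ell_1$ leaves to each inner vertex and $\ell_2$ leaves to each branch vertex. In the second step, we replace each inner vertex by a clique of size $mj_1$, each branch vertex by a clique of size $mj_2$, and each leaf by a clique of size $m$. Two of these cliques are completely joined if the corresponding vertices were adjacent, and there are no other edges. For fixed $q$, $\epsilon$, and $\lambda$, all these integers are constants, so $G_F$ can be constructed in polynomial time. Moreover, (i) holds with
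$$
\kappa=3Nm(j_1+\ell_1)+m(j_2+\ell_2).
$$

After the first step, the maximum degree is at most $3N+\ell$, and each clique in the second step has at most $mj$ vertices. Thus, the maximum degree of $G_F$ is at most $mj(3N+\ell+1)$, and (ii) follows from \eqref{eq:m} and \eqref{eq:jl}.

Finally, give activity $\lambda$ to all the vertices of $G_F$. By Lemma \ref{lem:clique}, we can undo the second step without changing the partition function. This leaves activity $(1+b)^{j_1}-1$ at the inner vertices, $(1+b)^{j_2}-1$ at the branch vertices, and $b$ at the leaves. Removing the leaves one at a time with Lemma \ref{lem:leaf}, we obtain that
$$
Z_q(G_F,\lambda)=(1+qb)^{(3N\ell_1+\ell_2)n}\,Z_q(F^{(N)};t,a).
$$
Define
$$
A=(3N\ell_1+\ell_2)\log(1+qb)+\frac{3N}{2}\log w_{00} \quad \text{ and } \quad B=NJ(a).
$$
By Proposition \ref{prop:bundle}, the left-hand side of (iii) is at most $n\log(2q)$, and by \eqref{eq:N}, this is at most $\epsilon Bn$.
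\end{proof}

\subsection{Main theorem}

For the rest of the paper, we let $\epsilon=\min\{\delta/4,1/60\}$, where $\delta$ is the constant in Theorem \ref{thm:maxcut}, and we denote by $C_q$ the constant provided by Proposition \ref{prop:reduction} for this value of $\epsilon$.

\begin{theorem}
\label{thm:main}
Let $q>2$ and $\lambda>0$ be real numbers, and let $\Delta$ be an integer such that
$$
\Delta \geq C_q\left(\lambda^{-1}+\log(2+\lambda)\right).
$$
Then, there exists $c>0$ such that it is NP-hard to approximate $Z_q(G,\lambda)$ within a factor $e^{c|V(G)|}$, given a graph $G$ of maximum degree at most $\Delta$.
\end{theorem}

\begin{proof}
Consider $\kappa$, $A$, and $B$ as in Proposition \ref{prop:reduction}, and let $c=\epsilon B/\kappa$. Given a cubic graph $F$ with $n$ vertices, the graph $G_F$ has maximum degree at most $\Delta$. If $y$ is the logarithm of an approximation of $Z_q(G_F,\lambda)$ within the stated factor, then
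$$
|y-\log Z_q(G_F,\lambda)| \leq c\kappa n=\epsilon Bn.
$$
By part (iii) of the proposition,
$$
\left|\frac{y-An}{B}-\mc(F)\right| \leq 2\epsilon n \leq \frac{\delta n}{2}.
$$
Since $|y|=O(n)$, we can evaluate $(y-An)/B$ with error at most $\delta n/2$ by using fixed rational approximations of $1/B$ and $A/B$. This approximates $\mc(F)$ within $\delta n$, which is NP-hard by Theorem \ref{thm:maxcut}.
\end{proof}

\begin{remark}
The hypothesis $q>2$ cannot be weakened to $q \geq 2$ unless $\BIS$ is NP-hard to approximate. Indeed, $Z_2(G,\lambda)$ is the hardcore partition function at activity $\lambda$ of the bipartite graph on $V \times \{1,2\}$ in which $(u,1)$ and $(v,2)$ are adjacent whenever $u=v$ or $uv \in E$. Accordingly, the expression in Lemma \ref{lem:sign} is negative for every $a>0$ if $1<q \leq 2$.
\end{remark}

\section{Applications}
\label{sec6}

\subsection{Configurations with three types}

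Taking $q=3$ and $\lambda=1$, we resolve the problem that is called \textsc{\#3-Particle-WR-Configs} in \cite{DGGJ}.

\begin{corollary}
\label{cor:three}
Counting Widom-Rowlinson configurations with three types is $\SAT$-equivalent, even on graphs of maximum degree at most some absolute constant. In particular, it has no FPRAS unless $\mathrm{NP}=\mathrm{RP}$.
\end{corollary}

\begin{proof}
The problem belongs to $\#$P and asks for $Z_3(G,1)$. By Theorem \ref{thm:main}, approximating this number within a constant factor is NP-hard on graphs of maximum degree at most $\lceil C_3(1+\log 3)\rceil$.
\end{proof}

Together with \cite{DGGJ}, this completes the classification of $\Hom(W_q)$: it is trivial for $q=1$, $\BIS$-equivalent for $q=2$, and $\SAT$-equivalent for $q \geq 3$.

\subsection{Homomorphisms to reflexive graphs}

Adding a vertex that is adjacent to all the others confines a homomorphism to a neighborhood in the target. This well-known device (see \cite{GKP,GGJ}) transfers hardness from stars to a much larger family.

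\begin{corollary}
\label{cor:trees}
Let $H$ be a connected, reflexive, triangle-free graph that is not a cycle; for example, any reflexive tree. Then,
\begin{enumerate}
\item if $H$ has at most two vertices, $\Hom(H)$ can be solved in polynomial time;
\item if $H$ is a path with at least three vertices, $\Hom(H)$ is $\BIS$-equivalent; and,
\item in every other case, $\Hom(H)$ is $\SAT$-equivalent.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, every map to $H$ is a homomorphism. The second case is proved in \cite{DGGJ}. In the remaining case, the maximum degree $q$ of $H$ is at least $3$.

Given a graph $G$, let $G^+$ be obtained by adding a new vertex adjacent to all the vertices of $G$. Since $H$ is reflexive and triangle-free, the closed neighborhood of a vertex $x$ of degree $d(x)$ induces a copy of $W_{d(x)}$. Summing over the image of the new vertex, we get that
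$$
\hom(G^+,H)=\sum_{x \in V(H)}\hom(G,W_{d(x)}).
$$
Each $W_{d(x)}$ is a subgraph of $W_q$, and at least one of them is $W_q$ itself. Therefore,
$$
Z_q(G,1) \leq \hom(G^+,H) \leq |V(H)|\,Z_q(G,1).
$$
A constant-factor approximation of $\hom(G^+,H)$ thus gives one of $Z_q(G,1)$, and we conclude by Theorem \ref{thm:main}.
\end{proof}

\subsection{Small activities}

For integer $q$, the term $\lambda^{-1}$ in Theorem \ref{thm:main} is optimal up to the constant. The first part of the next corollary is a standard consequence of path coupling, and we include it for comparison.

\begin{corollary}
\label{cor:threshold}
Fix integers $q \geq 3$ and $\Delta \geq 1$ and a rational number $0<\lambda \leq 1$. On graphs of maximum degree at most $\Delta$,
\begin{enumerate}
\item $Z_q(G,\lambda)$ has an FPRAS if $\lambda \leq 1/(q\Delta)$; and,
\item $Z_q(G,\lambda)$ is NP-hard to approximate within an exponential factor if $\lambda \geq 3C_q/\Delta$.
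\end{enumerate}
\end{corollary}

\begin{proof}
Consider the measure $\mu_G$ on configurations in which each occupied vertex has weight $\lambda$. Conditioned on any configuration of the other vertices, a vertex is vacant with probability at least $1/(1+q\lambda)$. Hence, any two such conditional laws are at total variation distance at most $q\lambda/(1+q\lambda)$. If $\lambda \leq 1/(q\Delta)$, then $\Delta q\lambda/(1+q\lambda)<1$, so the Glauber dynamics mixes in polynomial time by path coupling \cite{BD}. If $v_1,\dots,v_n$ are the vertices of $G$ and $G_i$ is the subgraph induced by $v_1,\dots,v_i$, then
$$
Z_q(G,\lambda)^{-1}=\prod_{i=1}^n \mu_{G_i}(v_i \text{ is vacant}).
$$
Each factor is at least $1/(1+q\lambda)$ and can be estimated by sampling, which gives an FPRAS \cite{JVV}.

The second part follows from Theorem \ref{thm:main}, because $\lambda^{-1}+\log(2+\lambda) \leq 3\lambda^{-1}$ for $\lambda \leq 1$.
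\end{proof}

\subsection{Failure of locality}

A sequence of finite graphs of bounded degree {\bf Benjamini-Schramm converges} if, for every $r \in \N$, the law of the rooted $r$-ball around a uniformly chosen vertex converges. For antiferromagnetic two-spin systems, it is known that the local limit need not determine the free energy (see \cite{SS}). Our reduction shows that the same happens here. This statement does not rely on any complexity assumption.

\begin{corollary}
\label{cor:local}
For $q$, $\lambda$, and $\Delta$ as in Theorem \ref{thm:main}, there exists a Benjamini-Schramm convergent sequence of graphs of maximum degree at most $\Delta$ along which $|V(G)|^{-1}\log Z_q(G,\lambda)$ does not converge.
\end{corollary}

\begin{proof}
By a theorem of Bollob\'as \cite{Bol}, there exist cubic graphs $F_i$, with $n_i$ vertices and girth tending to infinity, whose independent sets have size at most $6n_i/13$. Suppose that a cut of $F_i$ leaves $u$ edges uncut. Deleting from its larger side one endpoint of each uncut edge in that side, we obtain an independent set of size at least $n_i/2-u$. Thus, $u \geq n_i/26$, that is,
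$$
\mc(F_i) \leq \left(\frac{3}{2}-\frac{1}{26}\right)n_i.
$$
Let $F_i'$ be the bipartite double cover of $F_i$. It is cubic, its girth also tends to infinity, and its maximum cut contains all its edges. By Proposition \ref{prop:reduction},
$$
\frac{\log Z_q(G_{F_i'},\lambda)}{|V(G_{F_i'})|}-\frac{\log Z_q(G_{F_i},\lambda)}{|V(G_{F_i})|} \geq \frac{B}{\kappa}\left(\frac{1}{26}-2\epsilon\right),
$$
which is a positive constant, since $\epsilon \leq 1/60$.

It remains to check that the sequence $G_{F_1},G_{F_1'},G_{F_2},G_{F_2'},\dots$ converges. Each vertex of $G_F$ comes from a branch vertex, an inner vertex, a leaf of a branch vertex, or a leaf of an inner vertex. The proportions of these four kinds do not depend on $F$. Moreover, if the girth of $F$ is large enough in terms of $r$, then the $r$-ball around a vertex is the same as in the graph obtained by applying the construction to the infinite cubic tree, so it depends only on the kind of the vertex. This proves the convergence.
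\end{proof}

\begin{remark}
The graph $G_{F_i'}$ is a double cover of $G_{F_i}$, and the proof shows that its partition function exceeds $Z_q(G_{F_i},\lambda)^2$ by an exponential factor. For $q=2$, the model is log-supermodular, and Ruozzi's inequality \cite{Ruozzi} says that the partition function of a double cover is at most the square of that of the base graph.
\end{remark}

\subsection{Remaining cases}

Our results do not cover nonintegral $q$ between $1$ and $2$, where the path of Section \ref{sec4} is ferromagnetic, nor activities that are very large in terms of the degree, where leaves cannot bring the activity of a vertex into the range of Lemma \ref{lem:sign}.

\begin{question}
For $1<q<2$, can $Z_q(G,\lambda)$ be approximated in time $\exp(|V(G)|^{\alpha})$ for some $\alpha<1$, as it can for $q=2$ by \cite{LY}?
\end{question}

\begin{question}
For $q>2$, is there a degree bound $\Delta$ for which approximating $Z_q(G,\lambda)$ is NP-hard for all sufficiently large $\lambda$?
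\end{question}

\end{document}
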